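# Vanishing of $L^2$-Betti numbers in odd characteristic for aspherical manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a closed aspherical $n$-manifold whose fundamental group is virtually poly-free, for instance virtually special. We prove that the $L^2$-Betti numbers of $M$ over $\mathbb F_p$ vanish in the degrees $i$ and $n-i$ whenever $p(i-1)+2<n$. There is also a version for manifolds with boundary. In particular, the Singer conjecture over $\mathbb F_3$ holds for these manifolds in dimension 6. It is known to fail in dimension 7.

**Contents**

0. Introduction
1. Homological algebra of tensor powers
2. $L^2$-Betti numbers in characteristic $p$
   - 2.1. The coefficient module
   - 2.2. Flatness of its tensor powers
   - 2.3. The vanishing theorem
3. Applications
   - 3.1. Aspherical manifolds
   - 3.2. Homology growth and fibering
   - 3.3. Flag complexes

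## 0. Introduction

Our aim is to prove a vanishing theorem for $L^2$-Betti numbers over a field of odd characteristic, in a range of degrees which grows linearly with the dimension. As a consequence we settle the Singer conjecture over $\mathbb F_3$ in dimension six for virtually special fundamental groups.

The statements require some notation. Fix a prime $p$ and put $k=\mathbb F_p$. A group $G$ is *poly-free* if it has a finite subnormal series with free quotients. This property passes to subgroups, and right-angled Artin groups have it [HS]. Hence special groups are poly-free [HW]. The group algebra $kG$ of a poly-free group embeds in a canonical division ring $D_G$ (see subsection 2.1).

**Definition.** Let $(X,Y)$ be a finite CW-pair, with $X$ connected and $G=\pi_1X$ poly-free. Its $L^2$-Betti numbers over $k$ are
$$b_i^{(2)}(X,Y;k)=\dim_{D_G}H^i(X,Y;D_G).$$

If $\pi_1X$ is only virtually poly-free, one passes to a finite cover and divides by its degree. We therefore state our results for poly-free groups.

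The *Singer conjecture over $k$* asserts that a closed aspherical $n$-manifold has $b_i^{(2)}(M;k)=0$ for $i\ne n/2$ (cf. [AOS1], [AOS2], [AOS3]). For virtually special fundamental groups the following is known.

- For $p=2$ the conjecture is proved in [SG], and the classical Singer conjecture follows for these groups. In dimension four the classical conjecture holds for all fundamental groups [OA].
- For odd $p$, rational vanishing together with Kielak's fibering theorem [Ki] gives $b_1^{(2)}(M;k)=0$ when $n\ge3$. So the conjecture holds for $n\le4$.
- For every odd $p$ it fails in odd dimensions $n\ge7$ and in even dimensions $n\ge14$ [AOS1], [AOS2].

Thus 5 and 6 are the lowest open dimensions. Apart from special families of manifolds, we know of no earlier vanishing theorem for odd $p$ in the degrees $2\le i\le n-2$.

For $n\ge3$ put
$$m(n,p)=1+\Big\lfloor\frac{n-3}{p}\Big\rfloor .$$
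This is the largest integer $i$ with $p(i-1)+2<n$.

**Theorem 2.2.** *Let $(X,Y)$ be as in the Definition and let $n\ge 3$. Assume that $H^q(X,Y;kG)=0$ for $q<n$. Then $b_i^{(2)}(X,Y;k)=0$ for $0\le i\le m(n,p)$.*

Poincaré duality turns this into a statement about manifolds.

**Theorem 3.1.** *Let $M$ be a compact connected aspherical manifold of dimension $n\ge3$, possibly with boundary, with poly-free fundamental group. Then*
$$b_j^{(2)}(M;\mathbb F_p)=0\qquad\text{for } j\ge n-m(n,p).$$
*If $M$ is closed, the same holds for $j\le m(n,p)$.*

**Corollary 3.2.** *The Singer conjecture over $\mathbb F_3$ holds for closed aspherical 6-manifolds with virtually poly-free fundamental group.*

**Remark.** We do not settle the conjecture in dimension 5, nor in dimension 6 for $p\ge5$. Subsection 3.1 explains where the argument stops. For $p=3$, the range in Theorem 3.1 is optimal in dimensions 7 and 9.

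**Remark.** For $p=2$ Theorem 3.1 gives the full conjecture, which for subgroups of right-angled Artin groups is due to [SG]. We take from that paper the idea of detecting a class through the Frobenius quotient of the invariant tensors. Lemma 1.2 below is the odd primary form of one of its steps.

The lift to invariant tensors is built in [SG] from Steenrod's cup-$i$ products. The direct analogue for odd $p$ involves the $p$-th cup power, which has degree $pi$, and it does not reach Corollary 3.2. We lift the class to a non-abelian simplicial group instead, which lowers the critical degree to $p(i-1)+2$. This step is related to Dwyer's description of Massey products [Dw] and to Kraines's formula for $p$-fold Massey powers [Kr].

Section 1 proves a criterion for the vanishing of cohomology in terms of the tensor powers of the coefficients (Theorem 1.3). It holds for all groups and all modules. In Section 2 we verify the criterion for $D_G$ and deduce Theorem 2.2. Section 3 contains Theorem 3.1 and its consequences.

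Unadorned tensor products are taken over $k$ and carry the diagonal action.

## 1. Homological algebra of tensor powers

In this section $(X,Y)$ is a finite CW-pair with $X$ connected, and $G=\pi_1X$ is arbitrary. Up to homotopy we may take $(X,Y)$ to be a pair of ordered simplicial complexes. Let $\tilde X$ be the universal cover and let $\tilde Y$ be the preimage of $Y$. For simplicial groups, the functor $\overline W$ and the Dold–Kan correspondence we refer to [Ma].

For a simplicial $\mathbb ZG$-module $A$ with normalized chain complex $NA$, put
$$\mathbb H^q(A)=H^q\big(\operatorname{Hom}_G(C_*(\tilde X,\tilde Y),NA)\big),$$
where $N_jA$ is placed in cohomological degree $-j$. A short exact sequence of simplicial modules induces a long exact sequence of these groups. If the homotopy of $A$ is concentrated in degree $l$, then
$$\mathbb H^q(A)=H^{q+l}(X,Y;\pi_lA).\tag{1.1}$$

For a simplicial group $U$ on which $G$ acts by automorphisms, let $\mathbb H^1(U)$ be the set of equivariant homotopy classes of $G$-maps $(\tilde X,\tilde Y)\to(\overline WU,*)$. This is a functor of $U$. If $U$ is abelian, then $N\overline WU$ is $NU$ shifted by one, so the two definitions of $\mathbb H^1(U)$ agree naturally.

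**Lemma 1.1.** *Let $1\to A\to U\to U'\to1$ be a central extension of simplicial groups with $G$-action. Assume that the homotopy of $A$ is concentrated in one degree $l$ and that $\mathbb H^2(A)=0$. Then $\mathbb H^1(U)\to\mathbb H^1(U')$ is onto.*

*Proof.* Since $A$ is central, $\overline WU\to\overline WU'$ is an equivariant principal fibration with group $\overline WA$. Pull it back along a given map $(\tilde X,\tilde Y)\to(\overline WU',*)$ and divide by $G$. This gives a bundle over $X$ with fiber $K(\pi_lA,l+1)$, together with a section over $Y$.

As $\overline WA$ is connected, its translations act trivially on homotopy groups. So the homotopy groups of the fibers form the local system given by the $G$-module $\pi_lA$. The only obstruction to extending the section over $X$ lies in $H^{l+2}(X,Y;\pi_lA)=\mathbb H^2(A)=0$. $\square$

Let $V$ be a $k$-vector space and put $W=V^{\otimes p}$. Let $t$ be the cyclic permutation of the factors, and put
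$$\nu=1+t+\dots+t^{p-1}=(1-t)^{p-1}.$$
Define subspaces of $W$ by
$$S=\ker(1-t),\qquad I=\nu W,\qquad K=\ker\nu,\qquad J=(1-t)W .$$

For $v,w\in V$, the element $(v+w)^{\otimes p}-v^{\otimes p}-w^{\otimes p}$ lies in $I$, and $I\subset J$. A basis $(e_\alpha)$ of $V$ splits $W$ into the span of the tensors $e_\alpha^{\otimes p}$ and a free $k[\mathbb Z/p]$-module. Since $k=\mathbb F_p$, it follows that $v\mapsto v^{\otimes p}$ induces natural linear isomorphisms
$$V\cong S/I,\qquad V\cong K/J.\tag{1.2}$$

Now let $E$ be a $kG$-module and let $i\ge1$. Take for $V$ the simplicial $kG$-module whose normalized complex is $E$, placed in degree $i-1$. All constructions which are natural in a vector space will be applied to $V$ levelwise. By the Eilenberg–Zilber theorem, the only homotopy group of $V^{\otimes r}$ is $E^{\otimes r}$, in degree $r(i-1)$. Hence (1.1) gives
$$\mathbb H^q(V^{\otimes r})=H^{q+r(i-1)}(X,Y;E^{\otimes r}).\tag{1.3}$$

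**Lemma 1.2.** *Assume that $\mathbb H^q(V)=0$ for $q\le0$ and that $\mathbb H^q(W)=0$ for $q\le1$. Then $\mathbb H^q(S)=0$ for $q\le1$.*

*Proof.* By (1.2) there are four short exact sequences
$$0\to S\to W\to J\to0,\qquad 0\to J\to K\to V\to0,$$
$$0\to K\to W\to I\to0,\qquad 0\to I\to S\to V\to0 .$$
For $q\le1$ they give, in this order, surjections and injections
$$\mathbb H^q(S)\twoheadleftarrow\mathbb H^{q-1}(J)\hookrightarrow\mathbb H^{q-1}(K)\twoheadleftarrow\mathbb H^{q-2}(I)\hookrightarrow\mathbb H^{q-2}(S).$$
Thus $\mathbb H^q(S)$ vanishes if $\mathbb H^{q-2}(S)$ does.

It remains to start the induction. In simplicial degree $j$, the module $V$ is spanned by elements which are degenerate in at least $j-(i-1)$ of the $j$ directions. For $j>p(i-1)$, any $p$ such elements share a degeneracy, so $N_jW=0$. Since $N$ is exact, $N_jS=0$ as well. Therefore $\mathbb H^q(S)=0$ for $q<-p(i-1)$. $\square$

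We next attach two kinds of groups to a vector space $V$.

The first kind is non-abelian. Let $U_r$ be the multiplicative group of elements with constant term 1 in the tensor algebra of $V$, truncated above degree $r$. Then $U_1=V$, and for $r\ge2$ there are central extensions
$$1\to V^{\otimes r}\to U_r\to U_{r-1}\to1.\tag{1.4}$$
Let $\rho:U_p\to V$ be the projection.

The second kind is abelian. Make $k\oplus V$ a commutative algebra by setting $V\cdot V=0$, and put
$$\Lambda=(k\oplus V)^{\otimes p}=\Lambda_0\oplus\dots\oplus\Lambda_p .$$
This is a commutative algebra with $\Lambda_p=W$. The cyclic permutation $t$ acts on it by algebra automorphisms.

The space $\Lambda_r$ is a sum of copies of $V^{\otimes r}$, indexed by the $r$-element subsets of $\mathbb Z/p$. For $0<r<p$ these subsets are permuted freely. Hence the invariants satisfy
$$\Lambda_r^t=\nu\Lambda_r\cong (V^{\otimes r})^{\oplus\binom pr/p}\qquad(0<r<p).\tag{1.5}$$
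If $y$ is invariant, then $\nu(x)y=\nu(xy)$. Therefore
$$\Lambda_r^t\cdot\Lambda^t_{p-r}\subset I\qquad(0<r<p).\tag{1.6}$$

Let $A$ be the abelian multiplicative group of the invariant elements $x=1+x_1+\dots+x_p$ of $\Lambda$. There are four natural homomorphisms.

- The map $\pi:A\to V$ sends $x$ to $x_1\in\Lambda_1^t\cong V$.
- The map $\varphi:A\to V$ sends $x$ to the class of $x_p$ in $S/I\cong V$. It is a homomorphism by (1.6).
- The map $\alpha:V\to A$ sends $v$ to $(1+v)^{\otimes p}$. It is a homomorphism because $(1+v)(1+w)=1+v+w$ in $k\oplus V$.
- The map $\beta:U_p\to A$ is induced by the algebra map from the tensor algebra to $\Lambda^t$ which sends $v$ to $\nu(v\otimes1\otimes\dots\otimes1)$.

They satisfy
$$\pi\alpha=\mathrm{id},\qquad \pi\beta=\rho,\qquad\varphi\alpha=\mathrm{id},\qquad\varphi\beta=0.\tag{1.7}$$
The first three identities follow from the definitions. For the last one, note that the top component of $\beta(u)$ is a sum of products of $p$ elements of $\Lambda_1^t$. It therefore lies in $I$, by (1.6).

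**Theorem 1.3.** *Let $E$ be a $kG$-module and let $m\ge1$. Assume that*
$$H^q(X,Y;E^{\otimes r})=0\qquad\text{for } 2\le r\le p\text{ and } q\le p(m-1)+2 .$$
*Then $H^i(X,Y;E)=0$ for $0\le i\le m$.*

*Proof.* We use induction on $i$. A class in $H^0(X,Y;E)$ is an invariant vector $e$, and it is zero if $Y\neq\emptyset$. If $Y=\emptyset$, then $e\otimes e$ lies in $H^0(X;E^{\otimes2})=0$, so again $e=0$.

Let $1\le i\le m$, and let $V$ be the simplicial module attached to $E$ and $i$ as above. By (1.3) and the hypothesis,
$$\mathbb H^q(V^{\otimes r})=0\qquad(2\le r\le p,\ q\le2).\tag{1.8}$$
By induction, $\mathbb H^q(V)=0$ for $q\le0$. Fix a class
$$a\in H^i(X,Y;E)=\mathbb H^1(V).$$

(I) Apply Lemma 1.1 to the extensions (1.4) for $r=2,\dots,p$. By (1.8) we obtain a class $\tau\in\mathbb H^1(U_p)$ with $\rho_*\tau=a$.

(II) We claim that $\pi_*:\mathbb H^1(A)\to\mathbb H^1(V)$ is injective. Since $\pi$ is onto, it suffices to show that $\mathbb H^1(\ker\pi)=0$.

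Filter $\ker\pi$ by the order of vanishing of $x-1$. The successive quotients are the additive groups
$$\Lambda_2^t,\ \dots,\ \Lambda_{p-1}^t,\ \Lambda_p^t=S.$$
For $2\le r<p$ we have $\mathbb H^1(\Lambda_r^t)=0$ by (1.5) and (1.8). By Lemma 1.2 we have $\mathbb H^1(S)=0$. The claim follows from the long exact sequences.

(III) By (1.7), both $\alpha_*a$ and $\beta_*\tau$ are mapped to $a$ by $\pi_*$. By (II) they are equal. Using (1.7) again, we get
$$a=\varphi_*\alpha_*a=\varphi_*\beta_*\tau=0.\qquad\square$$

## 2. $L^2$-Betti numbers in characteristic $p$

### 2.1. The coefficient module

A division ring which contains $kG$ and is generated by it is called *Hughes-free* if it has the following property. Let $H\le G$ be finitely generated, let $H'$ be a normal subgroup of $H$ with $H/H'\cong\mathbb Z$, and let $h\in H$ map to a generator. Then the powers of $h$ are linearly independent over the division subring generated by $kH'$.

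We use the following facts, which are due to Hughes [Hu1], [Hu2] (see also [JZ]).

**(D1)** A poly-free group $G$ has a Hughes-free division ring $D_G$, unique up to isomorphism over $kG$. For $K\le G$, the division subring generated by $kK$ is $D_K$.

**(D2)** Let $K$ be a normal subgroup of $G$ such that $F=G/K$ is free. Then $D_K$ and $G$ generate a crossed product
$$D_K*F=\bigoplus_{f\in F}D_f,\qquad D_f=D_K\tilde f,$$
where $\tilde f\in G$ is a lift of $f$. For every bi-invariant order on $F$, the inclusion of $D_K*F$ in the Malcev–Neumann ring of series with well-ordered support extends to an embedding of $D_G$.

Let $w:G\to\{\pm1\}$ be a character. By uniqueness, the anti-automorphism $g\mapsto w(g)g^{-1}$ of $kG$ extends to $D_G$. Consequently the homology with coefficients in $D_G$, twisted by $w$ or not, has the same dimension as the cohomology. In particular, Poincaré duality for a compact $n$-manifold reads
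$$b_j^{(2)}(M;k)=b_{n-j}^{(2)}(M,\partial M;k).\tag{2.1}$$

### 2.2. Flatness of its tensor powers

For $kG$-modules $B$ and $L$ one has $\operatorname{Tor}_j^{kG}(B,L)=H_j(G;L\otimes B)$, where $B$ is made a right module by inversion. Thus $L$ is flat if and only if $H_j(G;L\otimes B)=0$ for all $j>0$ and all $B$.

**Proposition 2.1.** *If $G$ is poly-free, then $D_G^{\otimes r}$ is a flat $kG$-module for every $r\ge2$.*

*Proof.* By the criterion above it suffices to treat $r=2$. We use induction on the length of a poly-free series; the trivial group presents no difficulty. Let $K$ be a normal subgroup with a shorter series such that $F=G/K$ is free. Write $D=D_G$, and fix a $kG$-module $B$.

As a left $D_K$-module, $D$ is a sum of copies of $D_K$. So by induction $D\otimes D$ is flat over $kK$. The Hochschild–Serre spectral sequence then gives
$$H_j(G;D\otimes D\otimes B)=H_j(F;Z),\qquad Z=(D\otimes D\otimes B)_K,$$
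where the subscript denotes coinvariants. Since $F$ is free, it remains to prove that $H_1(F;Z)=0$.

Choose a bi-invariant order on $F$. Apply (D2) to this order and to its opposite. This gives two injections
$$\iota_+,\ \iota_-:D\to\prod_{f\in F}D_f .$$
Both are $G$-equivariant and left $D_K$-linear. Elements in the image of $\iota_+$ have well-ordered support, and elements in the image of $\iota_-$ have reverse well-ordered support.

Put $Z_{f,h}=(D_f\otimes D_h\otimes B)_K$. An element $g\in F$ maps $Z_{f,h}$ isomorphically onto $Z_{gf,gh}$. Applying $\iota_+$ to the first factor and $\iota_-$ to the second, we obtain an $F$-map
$$\iota:Z\to\prod_{f,h\in F}Z_{f,h}.$$

*The map $\iota$ is injective.* Let $Q$ be a $kK$-module and let $L$ be a left $D_K$-module. Then
$$(L\otimes Q)_K=(Q\otimes_{kK}D_K)\otimes_{D_K}L .$$
After choosing a basis of the right $D_K$-vector space $Q\otimes_{kK}D_K$, this is a direct sum of copies of $L$, naturally in $L$. Hence the functor $L\mapsto(L\otimes Q)_K$ takes a jointly injective family of $D_K$-linear maps to a jointly injective family.

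Apply this to the components of $\iota_+$ with $Q=D\otimes B$. Then apply it, for each $f$, to the components of $\iota_-$ with $Q=D_f\otimes B$. Injectivity follows.

*The image of $\iota$ is finitely supported on each orbit.* An element of $Z$ is a finite sum of elementary tensors. So its image is supported in a set $T_+\times T_-$, with $T_+$ well-ordered and $T_-$ reverse well-ordered. For $h\in F$, the set of $g$ with $(g,gh)\in T_+\times T_-$ is $T_+\cap T_-h^{-1}$. This set is both well-ordered and reverse well-ordered, hence finite.

We have thus obtained an embedding
$$Z\hookrightarrow\prod_{h\in F}\ \bigoplus_{g\in F}Z_{g,gh}\tag{2.2}$$
into a product of free $kF$-modules.

Let $\mathcal B$ be a basis of $F$. Then $H_1(F;Z)$ is the space of finitely supported families $(z_b)_{b\in\mathcal B}$ in $Z$ with $\sum_b(b-1)z_b=0$. Such a family has zero image in each factor of (2.2), because $H_1$ vanishes for free modules. Hence the family is zero. $\square$

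### 2.3. The vanishing theorem

**Theorem 2.2.** *Let $(X,Y)$ be a finite CW-pair, with $X$ connected and $G=\pi_1X$ poly-free, and let $n\ge3$. Assume that $H^q(X,Y;kG)=0$ for $q<n$. Then $b_i^{(2)}(X,Y;k)=0$ for $0\le i\le m(n,p)$.*

*Proof.* The cellular chain modules of $(\tilde X,\tilde Y)$ are finitely generated and free. Therefore, for every flat module $L$,
$$H^q(X,Y;L)=H^q(X,Y;kG)\otimes_{kG}L .$$
By Proposition 2.1 it follows that $H^q(X,Y;D_G^{\otimes r})=0$ for $r\ge2$ and $q<n$. For $m=m(n,p)$ we have $p(m-1)+2<n$. Hence Theorem 1.3 applies with $E=D_G$. $\square$

## 3. Applications

### 3.1. Aspherical manifolds

**Theorem 3.1.** *Let $M$ be a compact connected aspherical manifold of dimension $n\ge3$ with poly-free fundamental group. Then $b_j^{(2)}(M;\mathbb F_p)=0$ for $j\ge n-m(n,p)$. If $M$ is closed, the same holds for $j\le m(n,p)$.*

*Proof.* The pair $(M,\partial M)$ has the homotopy type of a finite CW-pair. By Poincaré duality and asphericity,
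$$H^q(M,\partial M;kG)\cong H_{n-q}(\tilde M;k)=0\qquad(q<n).$$
Theorem 2.2 gives $b_i^{(2)}(M,\partial M;k)=0$ for $i\le m(n,p)$. When $M$ is closed, this is the second assertion. The first assertion follows from (2.1). $\square$

**Corollary 3.2.** *If $M$ is a closed aspherical 6-manifold with virtually poly-free fundamental group, then $b_j^{(2)}(M;\mathbb F_3)=0$ for $j\neq3$.*

*Proof.* Pass to a finite cover and note that $m(6,3)=2$. $\square$

**Remark.** For $p=3$, Theorem 3.1 confines the $L^2$-cohomology of a closed manifold to the degrees strictly between $n/3$ and $2n/3$. For $n=7$ these are the degrees 3 and 4, and for $n=9$ they are 4 and 5. All of them occur, in the 7-manifolds of [AOS1], [AOS2] and in their products with a hyperbolic surface.

**Remark.** For $n=5$ and $p=3$ the argument misses by one degree. A class $a\in H^2(M;D_G)$ still lifts to $U_2$. The obstruction to lifting it to $U_3$ lies in the top group $H^5(M;D_G^{\otimes3})$. Steps (II) and (III) remain valid, so $a=0$ if and only if this obstruction vanishes. We have not been able to show that it always does.

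### 3.2. Homology growth and fibering

Here we use two known results about a finite aspherical complex $X$ whose fundamental group embeds in a right-angled Artin group.

- By [AOS2], $b_i^{(2)}(X;k)$ is the infimum of $\dim H_i(X';k)/\deg(X'\to X)$ over the finite covers $X'$ of $X$.
- The group $\pi_1X$ is virtually RFRS [Ag]. By Fisher's theorem [Fi], if $b_i^{(2)}(X;k)=0$ for $i\le m$, then a subgroup of finite index maps onto $\mathbb Z$ with kernel of type $FP_m(k)$.

Together with Theorem 3.1 they give the following.

**Corollary 3.3.** *Let $M$ be a closed aspherical manifold of dimension $n\ge3$ with virtually special fundamental group, and put $m=m(n,p)$. Then:*

*(i) For $j\le m$ and for $j\ge n-m$,*
$$\inf_{M'}\frac{\dim H_j(M';\mathbb F_p)}{\deg(M'\to M)}=0,$$
*where $M'$ runs over the finite covers of $M$.*

*(ii) A subgroup of finite index in $\pi_1M$ maps onto $\mathbb Z$ with kernel of type $FP_m(\mathbb F_p)$.*

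Statement (i) concerns the infimum. We make no claim about a prescribed tower of covers.

### 3.3. Flag complexes

Theorem 2.2 needs duality only over $k$. It therefore gives a case of the Charney–Davis inequality [CD] in which the links may have 2-torsion in their homology.

**Corollary 3.4.** *Let $L$ be a finite 5-dimensional flag complex. Assume that the link of every simplex $\sigma$, including the empty one, has the $\mathbb F_3$-homology of a sphere of dimension $5-|\sigma|$, where $|\sigma|$ is the number of vertices of $\sigma$. Then*
$$\sum_{\sigma\in L}\Big(-\frac12\Big)^{|\sigma|}\le0,$$
*where the sum includes the empty simplex.*

*Proof.* Let $G$ be the commutator subgroup of the right-angled Coxeter group of $L$, and let $X$ be the quotient of the Davis complex by $G$. Then $X$ is a finite aspherical complex and a closed $\mathbb F_3$-homology manifold of dimension 6. Its Euler characteristic is a positive multiple of the sum in question [Da]. The group $G$ is special [HW], hence poly-free.

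Poincaré duality over $\mathbb F_3$ holds for $X$, so the proof of Theorem 3.1 applies. It shows that $b_j^{(2)}(X;\mathbb F_3)=0$ for $j\ne3$. Hence $\chi(X)=-b_3^{(2)}(X;\mathbb F_3)\le0$. $\square$
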